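\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
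\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\numberwithin{equation}{section}

\begin{document}

\title[Families of Quaternionic Modular Forms]{On $p$-adic $L$-functions for Families of Quaternionic Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $p$-adic standard $L$-functions for ordinary families of quaternionic modular forms, answering a question of Jin. The prime $p$ is arbitrary: it may be $2$ and it may ramify in the quaternion algebra. A single measure interpolates the critical values, on both sides of the centre, of the Siegel-ordinary cusp forms of varying vector weight and of every level at $p$. The same measure produces the Hida families, so no integral model of a Shimura variety is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the variation of the $p$-adic standard $L$-function of a quaternionic modular form when the form moves in a $p$-adic family. Our tool is the doubling method. We use it twice, once to interpolate the $L$-values and once to construct the families.

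Let $\B$ be a quaternion algebra over $\Q$ with a positive involution $*$, put $m=2n$, and let
\[
G=G_n=\{g\in\mathrm{SL}_{2n}(\B):gJg^*=J\},\qquad J=\mat{0}{-1_n}{1_n}{0}.
\]
In Case I, $\B$ is definite, $G(\R)=\mathrm{SO}^*(2m)$, and we put $\epsilon=-1$. In Case II, $\B$ is indefinite, $G(\R)=\mathrm{Sp}_{2m}(\R)$, and we put $\epsilon=1$.

Following B\"ocherer and Schmidt \cite{BS}, Jin \cite{J1} attached a $p$-adic measure to one ordinary eigenform on $G$. There the weight is scalar, $p$ is odd, split in $\B$ and prime to the level, and the interpolated values lie to the right of the centre. The sequel \cite{J2} allows totally real fields, nonsplit primes and non-tube domains. It again treats one form of scalar weight, at one critical point. Both papers leave families open and point to the geometry of the Shimura varieties as the obstacle.

For symplectic groups, $p$-adic $L$-functions in families are due to Liu \cite{L1,L2} and Liu--Rosso \cite{LR}. For unitary groups they are due to Eischen--Harris--Li--Skinner \cite{EHLS} and Marcil \cite{Ma}. These works rest on geometric Hida theory, which is available at primes of good reduction \cite{Hi,Zh}. We know of no earlier construction in families for $G$ with $\B$ a division algebra and $n$ arbitrary.

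Section \ref{s2} sets up the ordinary forms. In Section \ref{s3} we choose the Eisenstein series. The section at $p$, and the appearance of a Godement--Jacquet integral there, are modelled on \cite{L1,EHLS,Ma}. Section \ref{s4} computes the archimedean integral. In Case II, to the right of the centre, this is the main result of \cite{L2}, from which we take the use of formal degrees and of Weyl's dimension formula. Sections \ref{s5} and \ref{s6} construct a measure on $\GL_n(\mathcal O_p)\times\Z_p^\times$, where $\mathcal O$ is a maximal order. That a parameter space larger than an eigenvariety should carry the $p$-adic $L$-function was proposed by Loeffler \cite{Lo}. In Section \ref{s7} we define $\Lambda$-adic forms by their Fourier expansions, as Wiles \cite{Wi} and Taylor \cite{Ta} do, and obtain enough of them from our measure.

Here is the setting. Let $p$ be any prime. Let $N$ be prime to $p$ and such that all $l\nmid Np$ split in $\B$. Fix a Dirichlet character $\eta$ modulo $N$ and an isomorphism $\C\cong\C_p$. Put $k_0=m+\frac{1+\epsilon}2$. A \emph{weight} is a sequence of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_m\ge k_0)$, and we set $\ell_i=\lambda_i-i+\frac{1-\epsilon}2$. For $s\in\Z$ and a Dirichlet character $\chi$ of $p$-power conductor, put $\omega=\eta\chi$ and $\xi_{s,\chi}(x)=\chi(x)x^{-s}$ for $x\in\Z_p^\times$. The pair $(s,\chi)$ is \emph{critical} if
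\[
1-\ell_m\le s\le\ell_m
\]
and, in Case II, $\omega(-1)=(-1)^s$ for $s\ge1$ and $\omega(-1)=(-1)^{1-s}$ for $s\le0$.

Let $\cS_\lambda^\ord\subset\cM_\lambda^\ord$ be the spaces of Siegel-ordinary cusp forms and modular forms of weight $\lambda$, tame level $N$ and arbitrary level at $p$. They are representations of $\GL_n(\B_p)$. Let $[\ ,\ ]$ be the Petersson product twisted by the Atkin--Lehner operator at $p$ (Section \ref{s2.3}). A tensor $K=\sum F_1\otimes F_2$ acts by $K\star F=\sum[F_1,F]F_2$. An \emph{ordinary eigenform} is an eigenvector $F\in\cS^\ord_\lambda$ of the Hecke operators at $l\nmid Np$ and of the centre of $\GL_n(\B_p)$. The numbers we interpolate are
\begin{equation}\label{Lvalue}
\mathsf L(s,F,\chi)=E_0(s,\chi)\,E_\infty(s)\,\frac{L^{Np}(s,F,\omega)}{\gamma(s,\sigma\otimes\omega_p)},\qquad E_\infty(s)=\prod_{i=1}^m\frac{\Gamma(s+\ell_i)}{(-2\pi i)^{s+\ell_i}}.
\end{equation}
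The notation is as follows.
\begin{itemize}
\item $L^{Np}$ is the standard $L$-function with centre $\frac12$, without the factors at $Np\infty$.
\item $\sigma$ is any irreducible subquotient of the representation generated by $F$, twisted by $|\det|^{-(m+\epsilon)/2}$, and $\gamma$ is the Godement--Jacquet factor \eqref{GJ}.
\item $E_0=1$ in Case I. In Case II, with $\mathbf c=1+p$,
\[
E_0(s,\chi)=\begin{cases}1-\chi(\mathbf c)\mathbf c^{1-s},&s\le0,\\ (1-\chi(\mathbf c)\mathbf c^{-s})\,2\Gamma(s)(-2\pi i)^{-s}\gamma(s,\omega_p)^{-1},&s\ge1.\end{cases}
\]
\end{itemize}
The product \eqref{Lvalue} is read as a meromorphic function of $s$. We shall see that its value at a critical pair is finite and independent of $\sigma$. The factors containing $\mathbf c$ do not vanish at critical pairs. They remove the pole of the Kubota--Leopoldt $L$-function and can be omitted if $\eta^2\ne1$. The other factors have the shape predicted by Coates and Perrin-Riou \cite{CPR}.

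Write $(\rho_\lambda,V_\lambda)$ for the representation of $\GL_m$ of highest weight $\lambda$, and $M_0=\GL_n(\mathcal O_p)$.

\begin{thm}[Theorem \ref{universal}]\label{A}
There is a bounded measure $\boldsymbol\mu$ on $M_0\times\Z_p^\times$, with values in Fourier expansions on $G\times G$, with the following property. For every weight $\lambda$, every critical $(s,\chi)$ and every locally constant function $\varphi$ on $M_0$, there is $K_\varphi\in\cM_\lambda^\ord\otimes\cM_\lambda^\ord$ such that
\[
\int\varphi(c)\langle v_1,\rho_\lambda(c)v_2\rangle\,\xi_{s,\chi}(x)\,d\boldsymbol\mu(c,x)=K_\varphi\otimes v_1\otimes v_2\qquad(v_1,v_2\in V_\lambda).
\]
The form $K_\varphi$ is cuspidal if $\lambda_m>k_0$, and for every ordinary eigenform $F$ of weight $\lambda$,
\[
K_\varphi\star F=\mathsf L(s,F,\chi)\int_{M_0}\varphi(c)\,c^{-1}F\,dc .
\]
\end{thm}

Now let $Q$ be a parabolic subgroup of $\GL_n(\B_p)$ with $r$ blocks. So $1\le r\le 2n$ if $p$ splits, and $1\le r\le n$ if $p$ ramifies. Let $\Lambda$ be the corresponding weight algebra, a power series ring in $r$ variables. An arithmetic point of $\Lambda$ is called \emph{regular} if its weight has $\lambda_m>k_0$.

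\begin{thm}[Theorems \ref{hida}, \ref{family}]\label{B}\
\begin{enumerate}
\item The $Q$-ordinary $\Lambda$-adic cusp forms make up a finitely generated torsion-free $\Lambda$-module. Specialisation to classical forms at a regular point is surjective if $\lambda_m\ge2k_0$, and bijective outside a hypersurface. The eigenvalues of every $Q$-ordinary eigenform lie in a Hida family.
\item Let $\mathbf f$ be a Hida family with coefficients in $\I$. There are an $\I$-adic form $\mathbf g$ of the dual type, a nonzero $\mathfrak c\in\I$, and $\mathcal L\in\I[[\Z_p^\times]]$ such that
\[
[\mathbf g_x,\mathbf f_x]_Q\cdot\mathcal L_x(\xi_{s,\chi})=\mathfrak c(x)\,\mathsf L(s,\mathbf f_x,\chi)
\]
for every regular point $x$ of $\I$ with $\mathbf f_x\neq0$ and every critical pair $(s,\chi)$. Here $[\ ,\ ]_Q$ is the twisted Petersson product attached to $Q$.
\end{enumerate}
\end{thm}

Thus $\mathcal L/\mathfrak c$ is a $p$-adic $L$-function in $r+1$ variables, which interpolates $L$-values divided by Petersson products. For the Borel subgroup at a split prime it has $2n+1$ variables, and is the analogue of \cite{L1} asked for in \cite{J1}. The case $r=1$ applies to every form considered in \cite{J1}. The variable $t$ used there is $s+k_0-1$.

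We note what is not proved. We do not show that specialisation is bijective at every regular point. The denominator $\mathfrak c$ may vanish at some classical points, just as \cite{L1} excludes points that are not \'etale. Theorem \ref{A} and Proposition \ref{kernel} have no such exceptional points. Families of positive slope and non-tube domains are not treated.

\section{Quaternionic Modular Forms and Ordinary Parts}\label{s2}

\subsection{Algebraic groups}

In Case I, $*$ is the main involution. In Case II we choose $\beta\in\mathcal O$ with $\beta^2=-\mathrm{disc}(\B)$, and let $*$ be the main involution followed by conjugation by $\beta$ \cite[\S43.6]{Vo}. Then $G$ is conjugate under $\mathrm{diag}[1,\beta]$ to the group of \cite{J1}. In both cases $\mathcal O^*=\mathcal O$.

Put $D=M_n(\B)$, $R_l=M_n(\mathcal O_l)$, $H=G_{2n}$ and
\[
\varkappa=m+\epsilon/2=k_0-\tfrac12 .
\]
The symbols $\det$ and $\tr$ denote reduced norms and traces. Let $S\subset D$ and $S_H\subset M_2(D)$ be the spaces of $*$-symmetric matrices. In both $G$ and $H$ we write
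\[
\nn(x)=\mat1x01,\qquad\bar\nn(x)=\mat10x1,\qquad\mm(a)=\mat a00{a^{*-1}}.
\]
The group $G$ has the automorphism $g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\mapsto g^\dagger=\left[\begin{smallmatrix}d&c\\b&a\end{smallmatrix}\right]$. For $l\ne p$ let $K_l$ be the group of $g\in G(\Q_l)\cap M_2(R_l)$ with $g\equiv1\bmod N$, and put $K^p=\prod K_l$.

\begin{lem}\label{approx}
For every open subgroup $K$ we have $G(\A_f)=G(\Q)\mm(D_{\A_f}^\times)K$. The same holds for $H$.
\end{lem}

\begin{proof}
The closure of $G(\Q)$ contains $\nn(S(\A_f))$ and $\bar\nn(S(\A_f))$, hence the group $G^+$ they generate. The group $G^+\mm(D^\times_{\A_f})$ contains every $G(\Q_l)$, so it is dense. Thus any element is $g^+\mm(b)\kappa$ with $g^+\in G^+$ and $\kappa\in K$. Finally $g^+\in G(\Q)\mm(b)K\mm(b)^{-1}$.
\end{proof}

\subsection{Modular forms and $L$-functions}

From now on a bar is complex conjugation on $D_\C=D_\R\otimes\C$, and $*$ is extended $\C$-linearly. We identify $D_\C$ with $M_m(\C)$ so that $x\mapsto\bar x^*$ is the conjugate transpose. Through $\C\cong\C_p$ we have $D_p\subset D_\C$. Fix a nondegenerate bilinear form on $V=V_\lambda$ with $\langle\rho_\lambda(a)v,v'\rangle=\langle v,\rho_\lambda(a^*)v'\rangle$. We identify $V\otimes V$ with $\mathrm{End}(V)$ by $\langle A,v_1\otimes v_2\rangle=\langle v_1,Av_2\rangle$. Put $e(x)=e^{2\pi ix}$, and let $\psi$ be the character of $\A/\Q$ with $\psi_\infty=e$.

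Let $\mathcal H=\{z\in S(\C):\mathrm{Im}\,z>0\}$ and $j(g,z)=cz+d$. The space $\cM_\lambda$ consists of the functions $F:G(\A_f)\times\mathcal H\to V$ that are right invariant under $K^p$ and an open subgroup of $G(\Q_p)$, and satisfy
\[
F(\gamma g,\gamma z)=\rho_\lambda(j(\gamma,z))F(g,z)\quad(\gamma\in G(\Q)),\qquad F(g,z)=\sum_{T\ge0}a_F(T,g)e(\tr Tz).
\]
The subspace $\cS_\lambda$ of cusp forms is defined by allowing only $T>0$. Both are admissible representations of $G(\Q_p)$. We also regard $F$ as the function $\rho_\lambda(j(g_\infty,i))^{-1}F(g_f,g_\infty i)$ on $G(\A)$, and put
\[
(F',F)=C_0\,2^{|\lambda|}\int_{G(\Q)\backslash G(\A)}\langle F'(g),F(g^\dagger)\rangle\,dg\qquad(F'\in\cM_\lambda,\ F\in\cS_\lambda).
\]
Here $|\lambda|=\sum\lambda_i$. The constant $C_0\ne0$ depends only on $G,N,p$ and is fixed in Section \ref{s5}. Since $\dagger$ acts on $\mathcal H$ by $z\mapsto\bar z^{-1}$, this is the Petersson product composed with an antilinear automorphism of $\cS_\lambda$. So it is nondegenerate on $\cS_\lambda$, and $(gF',g^\dagger F)=(F',F)$.

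If $F\in\cS_\lambda$ is an eigenvector of the spherical Hecke algebras at $l\nmid Np$, then $L^{Np}(s,F,\omega)$ is its standard Euler product, of degree $2m$ in Case I and $2m+1$ in Case II. The Satake parameters are bounded by those of the trivial representation. Hence the product converges absolutely, and is nonzero, for $\mathrm{Re}\,s>k_0$. We regard $\omega$ as an idele class character with $\omega_l(l)=\omega(l)$ for $l\nmid Np$.

\subsection{Ordinary parts}\label{s2.3}

We use Casselman's theory of canonical lifts \cite[\S\S4.1--4.2]{Ca}, \cite[Ch.~VI]{Re} in the following form. Let $\Pi$ be an admissible representation of a reductive $p$-adic group. Let $LU$ and $L\bar U$ be opposite parabolic subgroups, and $U_0\subset U$ an open compact subgroup. Let $z$ be a central element of $L$ such that the groups $z^aU_0z^{-a}$ decrease to $1$. Put $\tau=e_{U_0}z$, where $e_{U_0}$ is the average over $U_0$.
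\begin{itemize}
\item[(C1)] $\tau$ is locally finite on $\Pi^{U_0}$. The sum $\Pi^{\rm fs}$ of its generalised eigenspaces with nonzero eigenvalue maps isomorphically onto the Jacquet module $\Pi_U$. If $K$ is an open compact subgroup with an Iwahori factorisation and $K\cap U=U_0$, then $\Pi^K\cap\Pi^{\rm fs}$ maps onto $(\Pi_U)^{K\cap L}$.
\item[(C2)] For $v\in\Pi^{\rm fs}$ put $v^{(a)}=z^a\tau^{-a}v$. It has the same image in $\Pi_U$ as $v$, and $e_{U_0}v^{(a)}=v$. For large $a$ it is fixed by any given compact subgroup of $\bar U$.
\item[(C3)] For $v'\in\Pi^\vee$, the number $\langle v',v^{(a)}\rangle$ is constant for large $a$. It defines a perfect $L$-invariant pairing of $(\Pi^\vee)_{\bar U}$ with $\Pi_U$.
\end{itemize}

Put $S_0^\vee=4p(S(\Q_p)\cap R_p)$. Let $S_0$ be the dual lattice under $\tr$, and $N_0=\nn(S_0)$. On $N_0$-invariant forms define
\[
\cU=p^{|\lambda|}e_{N_0}\mm(p).
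\]
This is the operator $U(p^2)$ of \cite{J1}. The \emph{unit part} of an operator is the sum of the generalised eigenspaces whose eigenvalue is a unit of $\C_p$. We define $\cM^\ord_\lambda$ and $\cS^\ord_\lambda$ as the unit parts of $\cU$. By (C1) they are direct summands of the Jacquet modules for the Siegel parabolic, so $D_p^\times$ acts on them. We put
\[
[F',F]=\lim_{a\to\infty}(F',F^{(a)})\qquad(F'\in\cM_\lambda^{N_0},\ F\in\cS^\ord_\lambda).
\]
As $\dagger$ exchanges $\nn$ and $\bar\nn$, (C3) shows that this pairing is perfect on $\cS_\lambda^\ord$ and that $[b^*F',F]=[F',bF]$. In particular it depends only on the ordinary projection of $F'$.

\subsection{$p$-adic Fourier expansions}

Let $\cX=S(\Q)\times D^\times_{\A_f}$. The \emph{expansion} of $F\otimes v\in\cM_\lambda\otimes V$ is the function
\[
\cX\to\C_p,\qquad(T,b)\mapsto\langle a_F(T,\mm(b)),\rho_\lambda(b_p)v\rangle .
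\]
The expansion map is injective. This follows from Lemma \ref{approx}, because $a_F$ is locally constant in $b_p$ and $\rho_\lambda$ is irreducible on every open subgroup. We identify elements of $\cM_\lambda\otimes V$ with their expansions.

An element $a\in R_p\cap D_p^\times$ acts on all functions on $\cX$ by
\begin{equation}\label{action}
(aA)(T,b)=\mathbf 1_{S_0^\vee}(b_p^*Tb_p)\,A(T,ba).
\end{equation}
On $\cM_\lambda^{N_0}\otimes V$ this is $e_{N_0}\mm(a)\otimes\rho_\lambda(a)$, so $p$ acts as $\cU$. A Hecke operator $\coprod_i\nn(x_i)\mm(a_i)K_l$ at $l\nmid Np$ acts by
\[
A(T,b)\mapsto\sum_i\psi_l(\tr b_l^*Tb_lx_i)A(T,ba_i).
\]
These formulas do not involve $\lambda$, and they do not increase the sup norm. We shall often use the following fact. If an operator $\mathcal V$ has norm at most $1$ on a finite-dimensional space of bounded functions, then $\mathcal V^{a!}$ converges there to the projection onto the unit part.

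\section{Eisenstein Series and Local Integrals}\label{s3}

Fix a weight $\lambda$, a critical pair $(s_0,\chi)$, and a locally constant function $\varphi$ on $M_0=R_p^\times$, extended by zero to $D_p$. Let $s$ be a complex variable and $t=s+k_0-1$. Put
\[
k=k_0+s_0-1\ \text{ if }s_0\ge1,\qquad k=k_0-s_0\ \text{ if }s_0\le0.
\]
Then $k_0\le k\le\lambda_m$, and $\omega(-1)=(-1)^k$ in Case II. The value $t_0$ of $t$ at $s_0$ is $k$ if $s_0\ge1$, and $2\varkappa-k$ if $s_0\le0$.

\subsection{The Eisenstein series and its Fourier coefficients}

We write points $X$ of $S_H$ and Fourier indices $T$ as
\[
X=\mat{x_1}{x_0}{x_0^*}{x_2},\qquad T=\mat{T_1}{T_0/2}{T_0^*/2}{T_2},
\]
so that $\tr TX=\tr T_1x_1+\tr T_0x_0^*+\tr T_2x_2$. We choose functions $f_v$ on $H(\Q_v)$ with $f_v(\mm(A)\nn(X)h)=\omega_v(\det A)|\det A|^tf_v(h)$, together with measures $dX$. For finite $l$ we put $W_l(T)=\int f_l(J\nn(X))\psi_l(-\tr TX)\,dX$.

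\begin{itemize}
\item For $l\nmid Np$, $f_l$ is spherical with $f_l(1)=1$, and the integral $X$ have volume $1$.
\item For $l\mid N$, $f_l$ is supported on the big cell, and $f_l(J\nn(X))$ is the characteristic function of $x_1,x_2,x_0-1\in NR_l$. This set has volume $1$. Then $W_N=\prod_{l\mid N}W_l$ is supported on a lattice, where its values are roots of unity of order prime to $p$.
\item $f_p$ is supported on the big cell, and $f_p(J\nn(X))=\mathbf 1_{S_0}(x_1)\mathbf 1_{S_0}(x_2)\phi(x_0^*)$, where
\[
\phi(b)=\int_{M_0}\varphi(c)\omega_p(\det c)\psi_p(\tr cb)\,dc .
\]
Here $S_0$ has volume $1$ and the measure on $D_p$ is self-dual. Then
\[
W_p(T)=\mathbf 1_{S_0^\vee}(T_1)\mathbf 1_{S_0^\vee}(T_2)\varphi(T_0)\omega_p(\det T_0).
\]
\item $f_\infty(h)=\det j(h,i)^{-k}|\det j(h,i)|^{k-t}$, and $dX$ is such that $S_H(\A)/S_H(\Q)$ has volume $1$.
\end{itemize}

Let $E(t)$ be the Siegel Eisenstein series of $f=\prod f_v$. It is a function of weight $k$ of $h\in H(\A_f)$ and $Z=X+iY$.

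For nondegenerate $T$, let $\chi_T$ be the character of $\Q(\sqrt{\det T})$. Put
\[
d(t)=\begin{cases}\prod_{j=0}^{m-1}L^{Np}(2t-2j,\omega^2)&\text{in Case I},\\ L^{Np}(t,\omega)\prod_{j=1}^mL^{Np}(2t-2j,\omega^2)&\text{in Case II}.\end{cases}
\]
For $l\nmid Np$ the theory of Siegel series gives
\[
d_l(t)W_l(T)=P_l(T;\omega(l)l^{-t})\times\begin{cases}1&\text{in Case I},\\L_l(s,\omega\chi_T)&\text{in Case II}.\end{cases}
\]
Here $P_l(T;\cdot)$ is a polynomial with integer coefficients. It is zero unless $T$ lies in the dual lattice, and it is $1$ for almost all $l$. See \cite[Theorem 13.6]{Sh97}, and also \cite[\S3]{Bou} and \cite[\S5]{Sh99}.

With $dT$ dual to $dX$, define $\Gamma_H$ by
\begin{equation}\label{gindikin}
\int_{T>0}e^{-\tr TY}\det(T)^{a-\varkappa}dT=\Gamma_H(a)\det(Y)^{-a}.
\end{equation}
By \cite[Ch.~VII]{FK}, $\Gamma_H(a)$ is a constant times $2^{-2ma}\prod_{j=0}^{m-1}\Gamma(2a-2j-\frac{1+\epsilon}2)$. Put
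\[
\begin{aligned}
A_\infty&=(-1)^n\pi^{2mk}2^{2m\varkappa}/\Gamma_H(k),&\delta(T)&=(-1)^n\det(2T)^{k-\varkappa}&&\text{if }s_0\ge1,\\
A_\infty&=\pi^{2m\varkappa}2^{2mk}/\Gamma_H(\varkappa),&\delta(T)&=1&&\text{if }s_0\le0,
\end{aligned}
\]
and $E^*(t)=A_\infty^{-1}E_0(s,\chi)d(t)E(t)$. Let $\mathfrak l(T)$ be $1$ in Case I, and the value at $s_0$ of $E_0(s,\chi)L^{Np}(s,\omega\chi_T)$ in Case II.

\begin{prop}\label{fourier}
$E^*(t)$ is regular at $t_0$, and $E^*(t_0)$ is a holomorphic modular form. Let $b\in\GL_2(D_{\A_f})$ and $T^b=b^*Tb$. The $T$-th coefficient of $E^*(t_0)$ at $\mm(b)$ is zero unless $T>0$, and then it is
\[
\omega(\det b)^{-1}|\det b|^{2\varkappa-t_0}\,\delta(T)\,\mathfrak l(T)\,W_p(T^b)W_N(T^b)\prod_{l\nmid Np}P_l(T^b;\omega(l)l^{-t_0}).
\]
\end{prop}

\begin{proof}
Since $f_p$ is supported on the big cell, each coefficient of $E(t)$ at $\mm(b)$ is a product of local integrals. The one at a finite $l$ is $\omega_l(\det b_l)^{-1}|\det b_l|^{2\varkappa-t}W_l(T^b)$. If $W_p(T^b)\ne0$, then
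\begin{equation}\label{square}
\det(2T_p^b)\in\det(T^b_{0,p})^2(1+8p\Z_p).
\end{equation}
So $T$ is nondegenerate and $\chi_T$ is trivial on $\Q_p^\times$. It follows that $\mathfrak l(T)$ is finite. Indeed, a pole of the $L$-function forces $s_0=1$ and $\omega_p=1$, and then $\gamma(s,\omega_p)^{-1}$ vanishes at $s_0$.

Put $a=(t+k)/2$ and $a'=(t-k)/2$. The integral at infinity is
\[
\det(Y)^{a'}\int\det(-iZ)^{-a}\det(i\bar Z)^{-a'}e(-\tr TX)\,dX .
\]
Let $T$ have $q$ negative eigenvalues. By \cite[(4.34.K), Theorem 4.2]{Sh82}, the integral is an entire function of $(a,a')$ divided by $\prod_{j=0}^{q-1}\Gamma(2a'-2j)$ in Case I, and by $\prod_{j=0}^{q-1}\Gamma(a'-j/2)$ in Case II. At $t_0$ we have $(a,a')=(k,0)$ or $(\varkappa,\varkappa-k)$. So the integral vanishes for $q\ge1$, except in Case II with $s_0\le0$ and $q=1$. In that case $\chi_T$ is odd, and $L^{Np}(s_0,\omega\chi_T)=0$ by parity. (If $s_0=0$ and $\omega\chi_T=1$, the zero comes from the missing Euler factor at $p$.)

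For $T>0$ and large $a,a'$, \eqref{gindikin} turns the integral into
\[
\frac{(2\pi)^{2m(a+a')}\det(Y)^{a'}}{\Gamma_H(a)\Gamma_H(a')}\int_{T'>0}\det(T+T')^{a-\varkappa}\det(T')^{a'-\varkappa}e^{-2\pi\tr(T+2T')Y}dT'.
\]
For $a=\varkappa$ this is evaluated by \eqref{gindikin}. For $a'=0$ the original integral is evaluated by Fourier inversion of \eqref{gindikin}. In both cases the value at $t_0$ is $A_\infty\delta(T)e^{-2\pi\tr TY}$.

So all coefficients at all $\mm(b)$ are regular at $t_0$, and they have the stated values. By Lemma \ref{approx}, the leading Laurent coefficient at a pole would vanish identically. Hence there is no pole. The same lemma shows that $E^*(t_0)$ is holomorphic everywhere.
\end{proof}

\subsection{The integral representation}

Embed $G\times G$ in $H$ so that it acts factorwise on the points $Z=\mathrm{diag}[z_1,z_2]$. Put $\gamma_0=J\nn\left(\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]\right)$ and $\Phi_v(g)=f_v(\gamma_0(g\times1))$. For $g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$, the lower half of $\gamma_0(g\times1)$ is
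\begin{equation}\label{rows}
\left[\begin{array}{cc|cc}a&0&b&1\\c&1&d&0\end{array}\right].
\end{equation}
The coset of $\gamma_0$ lies in the open orbit of $G\times G$. Its stabiliser is $\{g\times g^\dagger\}$, and the inducing character is trivial there. Row reduction in \eqref{rows} gives
\begin{equation}\label{cell}
\Phi_v\big(\bar\nn(-x_2)\mm(x_0^{-1})\nn(x_1)\big)=\omega_v(\det x_0)|\det x_0|^tf_v(J\nn(X)).
\end{equation}
In these coordinates $dg=|\det x_0|^{-2\varkappa}dX$ is a Haar measure, and we use it for $v\mid Np\infty$. For the other $l$ we give $K_l$ volume $1$.

The basic identity of the doubling method \cite{PSR}, \cite{Ya} says that only the open orbit contributes against a cusp form $F$. That is, for large $\mathrm{Re}\,t$,
\begin{equation}\label{basic}
\int_{G(\Q)\backslash G(\A)}E(g_1\times g_2,t)F(g_1^\dagger)\,dg_1=\int_{G(\A)}\Phi(g)F(g_2g^\dagger)\,dg .
\end{equation}
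This holds for any archimedean section. For $l\nmid Np$ the local integral multiplies an eigenform by $L_l(s,F,\omega)/d_l(t)$ \cite[\S6]{PSR}. For $l\mid N$, \eqref{cell} and the Iwahori factorisation give $\Phi_l=\mathbf 1_{K_l}$, and the local integral is the identity.

\subsection{The integral at $p$}

Put $d^\times b=|\det b|^{-m}db$. For a representation $\sigma$ of $D_p^\times$ of finite length, put
\[
Z_p(s)=\int_{D_p^\times}\phi(b)\omega_p(\det b)|\det b|^{s+\frac{m-1}2}\sigma(b)\,d^\times b,\qquad\check\varphi=\int_{M_0}\varphi(c)\sigma(c^{-1})\,dc .
\]
By \cite[Theorem 3.3]{GJ}, $Z_p(s)$ is rational in $p^{-s}$. For irreducible $\sigma$, the functional equation with respect to $\psi_p^{-1}$ reads
\begin{equation}\label{GJ}
Z_p(s)=\gamma(s,\sigma\otimes\omega_p)^{-1}\check\varphi .
\end{equation}
This fixes our sign for $\gamma$ when $\B_p$ is a division algebra. For example, let $p$ split and let $\sigma$ be unramified with Satake parameters $\beta_i$. Then $\gamma^{-1}$ equals
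\[
\prod_{i=1}^m\frac{1-\eta(p)^{-1}\beta_i^{-1}p^{s-1}}{1-\eta(p)\beta_ip^{-s}}\qquad\text{or}\qquad g(\chi)^{-m}\prod_{i=1}^m\Big(\frac{p^s}{\eta(p)\beta_i}\Big)^{u},
\]
according as $\chi$ is trivial or has conductor $p^u>1$ and Gauss sum $g(\chi)$.

We apply this to the action $\sigma(b)=|\det b|^{-(m+\epsilon)/2}b$ on $\cS_\lambda^\ord$. Each vector lies in the Jacquet module of a finite sum of irreducible representations, so it generates a representation of finite length.

\begin{lem}\label{atp}
Let $F\in\cS^\ord_\lambda$.
\begin{enumerate}
\item For large $a$, the image of $\int\Phi_p(g)\,g^\dagger F^{(a)}dg$ in the Jacquet module is $Z_p(s)F$.
\item If the conductor of $\chi$ is large in terms of the level of $F$, then
\[
Z_p(s)F=\gamma(s,\omega_p\circ\det)^{-1}\,\check\varphi\,\sigma(y_\chi)F ,
\]
where $y_\chi\in\Q_p^\times$ depends only on $\chi$. The scalar factor is finite and nonzero.
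\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{cell}, the integral is
\[
\int\phi(b)\omega_p(\det b)|\det b|^{t-m-\epsilon}\,e_{N_0}\mm(b)e_{\bar\nn(S_0)}F^{(a)}\,d^\times b .
\]
By (C2), the second average fixes $F^{(a)}$, and $F^{(a)}$ has the same image as $F$. The first average does not change images. Finally $t-\frac{m+\epsilon}2=s+\frac{m-1}2$.

(2) Choose $e$ with $\mathrm{supp}\,\phi\subset p^{-e}R_p$. Insert the definition of $\phi$ and replace $b$ by $c^{-1}b$. For large $\mathrm{Re}\,s$ this gives
\[
Z_p(s)F=\check\varphi\int_{p^{-e}R_p}\psi_p(\tr b)\omega_p(\det b)|\det b|^{s+\frac{m-1}2}\sigma(b)F\,d^\times b .
\]
Let $p^u$ be the conductor and $h=\lceil u/2\rceil$. There is $y_\chi$ of valuation $-u$ with $\omega_p(\det(1+x))=\psi_p(-y_\chi\tr x)$ for all $x\in p^hR_p$. For large $u$, these $1+x$ fix $F$. Replace $b$ by $b(1+x)$ and average over $x$. This restricts the integral to a subset of $y_\chi(1+p^{u-h-1}R_p)$, on which $\sigma(b)F=\sigma(y_\chi)F$. What remains is the same integral for the trivial representation, and \eqref{GJ} evaluates it. As $\omega_p$ is ramified, that $\gamma$-factor is a monomial in $p^{-s}$.
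\end{proof}

\section{Differential Operators and the Archimedean Integral}\label{s4}

\subsection{Differential operators}

Put $\nu=(\lambda_1-k,\dots,\lambda_m-k)$, so that $\rho_\lambda=\rho_\nu\otimes\det^k$ on $V$. Let $\Delta(\lambda)=\prod(\ell_i+\ell_j)$, taken over $i<j$ in Case I and over $i\le j$ in Case II. For a real number $k$ write $\Delta(k)=\Delta(k,\dots,k)$, and put
\[
s_+=k-k_0+1,\qquad B(k)=\Delta(k)\prod_{i=1}^m\Gamma(2s_++m-i).
\]
For the scalar weight $k$ we have $\ell_i=s_++m-i$. The factors of $\Delta(k)$ with first index $i$ combine with the $i$-th Gamma factor. The result is a constant times $\prod_{j=0}^{m-1}\Gamma(2k-2j-\frac{1+\epsilon}2)$. Hence
\begin{equation}\label{Bk}
B(k)=\mathrm{const}\cdot2^{2mk}\Gamma_H(k),\qquad B(\varkappa)=\Delta(\varkappa)\prod_i(m-i)! .
\end{equation}

For a polynomial $\fP$ on $S_H(\C)$, define $\fP(\partial)$ by $\fP(\partial)e^{\tr TZ}=\fP(T)e^{\tr TZ}$, and put
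\[
\fP^{(a)}(y)=\fP(\partial_\zeta)\det(1-y\zeta)^{-a}\big|_{\zeta=0}\qquad(y\in S_H(\C)).
\]
We write $y_0$ and $\zeta_0$ for upper right blocks. The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{poly}
The map $\fP\mapsto\fP^{(k)}$ is injective. There is an $\mathrm{End}(V)$-valued polynomial $\fP$, homogeneous of degree $|\nu|$, such that:
\begin{enumerate}
\item $\fP(T)=\rho_\nu(T_0)$ if $T_1=T_2=0$;
\item $\fP(b^*Tb)=\rho_\nu(b_1^*)\fP(T)\rho_\nu(b_2)$ for $b=\mathrm{diag}[b_1,b_2]$;
\item $\fP^{(k)}(y)=c_\nu\rho_\nu(y_0)$, where $c_\nu=\Delta(\lambda)B(k)^{-1}\prod_i\Gamma(\ell_i+s_+)$;
\item $\tr\big(\fP(\partial_\zeta)\rho_\nu(\zeta_0^*)\big)=\dim V\cdot\prod_i\Gamma(\ell_i+1-s_+)/(m-i)!$.
\end{enumerate}
\end{prop}

For a smooth function $F$ on the half space of $H$, put $(F|h)(Z)=\det j(h,Z)^{-k}F(hZ)$ and
\[
\fD F(h)=(-4\pi)^{-|\nu|}\,\fP(\partial_\zeta)\Big[\det(1-\zeta)^{-k}(F|h)\big(i(1+\zeta)(1-\zeta)^{-1}\big)\Big]_{\zeta=0}.
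\]
Only holomorphic derivatives are taken. Thus $\fD$ is a left invariant differential operator, applied to the lift of $F$ to $H(\R)$.

\begin{lem}\label{cov}
Let $F$ be holomorphic, and let $F_\fP$ be the restriction of $(2\pi i)^{-|\nu|}\fP(\partial)F$ to $\mathcal H\times\mathcal H$. The map $F\mapsto F_\fP$ intertwines the action of $G(\R)\times G(\R)$ in weight $k$ with its action in weight $(\lambda,\lambda)$. The lift of $F_\fP$ to $G(\R)\times G(\R)$ is $\fD F$. If $F$ is a modular form and $k<\lambda_m$, then $F_\fP$ is cuspidal.
\end{lem}

\begin{proof}
The first two claims are identities between differential operators at a point. By the injectivity in Proposition \ref{poly}, it suffices to test them on $F_h=\det j(h,\cdot)^{-k}$ for $h\in H(\C)$. Let $(c_h,d_h)$ be the lower half of $h$, and put $y(h,Z)=-j(h,Z)^{-1}c_h$. By (3),
\[
\fP(\partial)F_h=c_\nu F_h\,\rho_\nu(y(h,Z)_0).
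\]
Differentiating the cocycle relation for $j$ gives
\[
y(hg,Z)=y(g,Z)+j(g,Z)^{-1}y(h,gZ)j(g,Z)^{*-1}.
\]
For $g\in G\times G$ and block diagonal $Z$ we have $y(g,Z)_0=0$. Since $F_h|g=F_{hg}$, the first claim follows. Next,
\begin{equation}\label{cayley}
\det(1-\zeta)^{-k}F_h\big(i(1+\zeta)(1-\zeta)^{-1}\big)=F_h(i)\det(1-y_h\zeta)^{-k},
\end{equation}
where $y_h=(d_h+ic_h)^{-1}(d_h-ic_h)=1+2i\,y(h,i)$. As $2i/(-4\pi)=(2\pi i)^{-1}$, the second claim holds at the identity. By the first claim it holds everywhere.

Finally let $T\ge0$ with $T_1$ singular. There is a nonzero symmetric idempotent $e\in D_\R$ with $eT_1=eT_0=0$. By (2), $\fP(T)=\rho_\nu(1-e)\fP(T)$. This is zero when $\nu_m>0$. The same applies to $T_2$.
\end{proof}

\subsection{The archimedean integral}

From now on $\Phi_\infty(g)=\fD f_\infty(\gamma_0(g\times1))$. Put
\[
\alpha(g)=\tfrac12\big(a+d+i(c-b)\big),\qquad\Psi(g)=\rho_\lambda(\alpha(g))^{-1}.
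\]
Here $\alpha(g)$ is the factor of automorphy at the origin of the bounded domain. So $\Psi$ is the matrix coefficient of the holomorphic discrete series on its minimal $K$-type. By Proposition \ref{poly}(2), $\Phi_\infty$ has the same $K$-types as $\Psi$. By Schur's lemma, for $F\in\cS_\lambda$ and large $\mathrm{Re}\,t$,
\[
\int_{G(\R)}\langle F(g_2g^\dagger),\Phi_\infty(g)v\rangle\,dg=Z_\infty(t)\langle F(g_2),v\rangle,
\]
where
\[
Z_\infty(t)=\frac1{\dim V}\int_{G(\R)}\tr\big(\Phi_\infty(g)\rho_\lambda(\bar\alpha(g)^*)^{-1}\big)dg .
\]

\begin{prop}\label{arch}
$Z_\infty(t)$ is holomorphic near $t_0$, and
\[
Z_\infty(t_0)/A_\infty=C\cdot2^{-|\lambda|}E_\infty(s_0),
\]
where $C\ne0$ is independent of $\lambda$ and $s_0$.
\end{prop}

\begin{proof}
Let $h=\gamma_0(g\times1)$ and $y=y_h$. From \eqref{rows} we get $\det j(h,i)=\det(2\alpha)$ and $y_0=-i\alpha^{-1}$. As in \eqref{cayley}, the function differentiated in $\fD f_\infty(h)$ is
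\[
f_\infty(h)\det(1-y\zeta)^{-k}\,|\det(1-y\zeta)|^{k-t}\det(1-\zeta\bar\zeta)^{(t-k)/2}.
\]
Hence $\Phi_\infty(g)=(-4\pi)^{-|\nu|}f_\infty(h)\fP^{(a)}(y)$ with $a=(t+k)/2$, and
\begin{equation}\label{Zinf}
Z_\infty(t)=\frac{(-4\pi i)^{-|\nu|}2^{-mt}}{\dim V}\int|\det\alpha|^{-k-t}\tr\big(\fP^{(a)}(y)\rho_\nu(\bar y_0^*)\big)dg .
\end{equation}

In the coordinates \eqref{cell} we have
\[
y=(X+i)^{-1}(X-i),\qquad|\det2\alpha|^{-2\varkappa}dg=|\det(X+i)|^{-2\varkappa}dX .
\]
So $|\det\alpha|^{-2\varkappa}dg=\mathsf v\,dy$ for a constant $\mathsf v>0$, where $dy$ is the invariant probability measure on the Shilov boundary $\Sigma$ \cite[Ch.~X]{FK}. A small negative power of $|\det y_0|$ is integrable on $\Sigma$. Therefore \eqref{Zinf} converges on an open half plane containing $2\varkappa-k$, and so near $t_0$. Put $\mathsf G=\prod_i\Gamma(s_0+\ell_i)/(m-i)!$.

\emph{The case $s_0\le0$.} Here $a=\varkappa$ and $k+t_0=2\varkappa$. The Cauchy--Szeg\H o formula \cite[Ch.~X]{FK} says that $\int_\Sigma\det(1-y\zeta)^{-\varkappa}q(\bar y)\,dy=q(\zeta)$ for every polynomial $q$. So the integral in \eqref{Zinf} is $\mathsf v\tr(\fP(\partial)\rho_\nu(\zeta_0^*))$. Since $s_0=1-s_+$, Proposition \ref{poly}(4) gives
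\[
Z_\infty(t_0)=(-4\pi i)^{-|\nu|}\,2^{mk-2m\varkappa}\,\mathsf v\,\mathsf G .
\]

\emph{The case $s_0\ge1$.} Here $a=t_0=k$ and $s_0=s_+$. By Proposition \ref{poly}(3), the integral in \eqref{Zinf} is $c_\nu\int\|\Psi\|^2dg$, with the Hilbert--Schmidt norm. By \cite{HC}, the formal degree is a constant times $\Delta(\lambda)\dim V$. This holds for all holomorphic discrete series of the universal cover, including the one of scalar weight $\varkappa$. So by Schur orthogonality, $(\dim V)^{-1}\int\|\Psi\|^2dg$ is a constant divided by $\Delta(\lambda)$. The scalar weight $\varkappa$ shows that the constant is $\mathsf v\Delta(\varkappa)$. By \eqref{Bk},
\[
Z_\infty(t_0)=(-4\pi i)^{-|\nu|}\,2^{-mk}\,\mathsf v\,\mathsf G\,\frac{2^{2m\varkappa}\Gamma_H(\varkappa)}{2^{2mk}\Gamma_H(k)} .
\]

Dividing by $A_\infty$, we obtain
\[
\frac{Z_\infty(t_0)}{A_\infty}=\frac{\mathsf v\,\Gamma_H(\varkappa)}{(2\pi)^{2m\varkappa}}\cdot\frac{2^{-|\lambda|}\,\mathsf G}{(-2\pi i)^{|\nu|}}\times\begin{cases}1,&s_0\le0,\\(-1)^n(2\pi)^{-2m(k-\varkappa)},&s_0\ge1.\end{cases}
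\]
As $2k-2\varkappa$ is odd, the last entry equals $(-2\pi i)^{-2m(k-\varkappa)}$. Finally, $\sum_i(s_0+\ell_i)-\frac{m(m+1)}2$ equals $|\nu|$ for $s_0\le0$, and $|\nu|+2m(k-\varkappa)$ for $s_0\ge1$. This gives the formula, with the same constant on both sides of the centre.
\end{proof}

\section{The Main Analytic Result}\label{s5}

We take $C_0=C^{-1}$. Let $K=E^*(t_0)_\fP$. By Lemma \ref{cov} and the choice of sections, $K$ lies in $\cM_\lambda^{N_0}\otimes\cM_\lambda^{N_0}$, and it is cuspidal if $k<\lambda_m$. Let $K_\varphi$ be its ordinary projection in both variables.

\begin{prop}\label{analytic}
Let $F\in\cS_\lambda^\ord$ be an eigenvector of the Hecke operators at $l\nmid Np$. Then
\[
K_\varphi\star F=E_\infty(s_0)\,\Big(E_0(s,\chi)\,L^{Np}(s,F,\omega)\,Z_p(s)F\Big)\Big|_{s=s_0}.
\]
\end{prop}

\begin{proof}
Write $K=\sum F_1\otimes F_2$. For large $a$, $K_\varphi\star F$ is the ordinary projection of $\sum(F_1,F^{(a)})F_2$. This sum is the value at $t_0$ of the integral of $\fD E^*(t)$ against $F^{(a)}$. By \eqref{basic}, that integral is
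\[
C_0\,2^{|\lambda|}A_\infty^{-1}Z_\infty(t)\,E_0(s,\chi)L^{Np}(s,F,\omega)\int\Phi_p(g)\,g^\dagger F^{(a)}dg .
\]
The ordinary projection depends only on the image in the Jacquet module. Now apply Lemma \ref{atp}(1), continue analytically to $t_0$, and use Proposition \ref{arch}.
\end{proof}

We next record the expansion of $K$. Given $(T_1,b_1),(T_2,b_2)\in\cX$, put $b=\mathrm{diag}[b_1,b_2]$. Consider the $T_0\in D$ such that $T>0$,
\[
T_{1,p}^b,\ T_{2,p}^b\in S_0^\vee,\qquad c:=T^b_{0,p}\in M_0,
\]
and $T^b_l$ lies in the lattice supporting $W_l$ for each $l\ne p$. They form a finite set, which is independent of $\lambda,s_0,\chi,\varphi$. For such $T_0$ put
\[
y=\det(T_0)/|\det b|\in\Q\cap\Z_p^\times,\qquad\varrho=(-1)^n\sqrt{\det2T}\big/\det T_0 .
\]
Let $\xi=\xi_{s_0,\chi}$. Put $e_0=2k-2\varkappa$ if $s_0\ge1$, and $e_0=0$ otherwise.

\begin{prop}\label{expansion}
The expansion of $K\otimes v_1\otimes v_2$ at this point of $\cX\times\cX$ is
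\[
\sum_{T_0}w_{T,b}(\xi)\,\mathfrak l(T)\,\varrho^{e_0}\,\varphi(c)\det(c)^k\langle v_1,\fP(T_p^b)v_2\rangle,
\]
where
\[
w_{T,b}(\xi)=\eta(\det b)^{-1}y^{-k_0}\xi(y)^{-1}W_N(T^b)\prod_{l\nmid Np}P_l\big(T^b;\eta(l)\xi(l)l^{1-k_0}\big).
\]
\end{prop}

\begin{proof}
By Proposition \ref{poly}(2), we must multiply the coefficient in Proposition \ref{fourier} by $\det(b_p)^k\langle v_1,\fP(T^b_p)v_2\rangle$. We have $\det b_p=\det c/\det T_0$. On both sides of the centre,
\[
\delta(T)\det(T_0)^{-k}=\varrho^{e_0}\det(T_0)^{t_0-2\varkappa}.
\]
Also $\omega(\det b)^{-1}\omega_p(\det c)=\eta(\det b)^{-1}\chi(y)^{-1}$ and $\chi(y)^{-1}y^{t_0-2\varkappa}=\xi(y)^{-1}y^{-k_0}$.
\end{proof}

\section{Special $L$-values and the Universal Measure}\label{s6}

Let $\mathfrak o\subset\C_p$ be the valuation ring of a finite extension of $\widehat{\Q_p^{\rm ur}}$ containing the values of $\eta$. The pairs $(s,\chi)$ with $s\in\{0,1\}$, subject to the parity condition in Case II, are critical for every weight. We use two facts about their characters $\xi_{s,\chi}$.
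\begin{itemize}
\item[(M1)] They span a dense subspace of $C(\Z_p^\times,\C_p)$.
\item[(M2)] A bounded measure that kills all those of sufficiently large conductor is zero.
\end{itemize}
Both are checked on even and odd functions separately, where $s$ may be fixed. For (M2), note that a nonzero distribution with finitely many nonzero Fourier coefficients is locally a multiple of the Haar distribution, and hence unbounded.

By \eqref{square}, $\varrho\equiv\varsigma\bmod4p$ for a sign $\varsigma=\varsigma(T)$, and $\varrho-\varsigma\to0$ uniformly as $T_{1,p}^b,T_{2,p}^b\to0$. In Case I we have $\varsigma=1$. Indeed, $\sqrt{\det 2T}$ is then the Moore determinant of $2T$. This is a polynomial, it is multiplied by $\det b$ under $T\mapsto T^b$, and it equals $(-1)^n\det T_0$ when $T_1=T_2=0$.

\begin{lem}\label{coefficient}
There are measures $\mathfrak m_{T,b}$ on $\Z_p^\times$, with values in $\frac14\mathfrak o$, such that
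\[
\mathfrak m_{T,b}(\xi)=w_{T,b}(\xi)\,\mathfrak l(T)\,\varsigma^{e_0}
\]
for $\xi=\xi_{s_0,\chi}$, whenever $(s_0,\chi)$ is critical for some weight.
\end{lem}

\begin{proof}
The function $w_{T,b}$ is an $\mathfrak o$-linear combination of Dirac measures. This settles Case I.

In Case II let $\theta$ be the primitive character attached to $\eta\chi_T$. Its conductor $f_\theta$ is prime to $p$. There is a Kubota--Leopoldt measure, with values in $\frac12\mathfrak o$, which takes $\xi_{s,\chi}$ to $(1-\chi(\mathbf c)\mathbf c^{1-s})L^p(s,\theta\chi)$ for all $s\le0$ and all $\chi$ \cite[Ch.~12]{Wa}. The Euler factors $1-\theta(l)\xi(l)$ at $l\mid N$ are also measures. This interpolates $\mathfrak l(T)$ for $s_0\le0$.

Let $s_0\ge1$. Since $\chi_T$ is trivial at $p$ and $\infty$, the functional equation reads
\[
2\Gamma(s_0)(-2\pi i)^{-s_0}\gamma(s_0,\omega_p)^{-1}L^p(s_0,\theta\chi)=g_\theta\,\xi(f_\theta)\,L^p(1-s_0,\theta^{-1}\chi^{-1}).
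\]
Here $g_\theta\in\mathfrak o^\times$ is a product of local Gauss sums away from $p$, independent of $(s_0,\chi)$. We have $\xi_{1-s_0,\chi^{-1}}(x)=\xi(x)^{-1}x^{-1}$, and the regularising factor at this character is $-\xi(\mathbf c)^{-1}(1-\xi(\mathbf c))$. So the Kubota--Leopoldt measure of $\theta^{-1}$ yields a measure interpolating $\varsigma\,\mathfrak l(T)$. Note that $\varsigma^{e_0}=\varsigma$.

Finally, $\xi(-1)=\eta(-1)$ for $s_0\ge1$ and $\xi(-1)=-\eta(-1)$ for $s_0\le0$. We glue the two measures by the idempotents $\frac12(1\pm[-1])$.
\end{proof}

\begin{rem}
Suppose that $\eta^2\ne1$. Then one can regularise with a square $c\in\prod_{l\mid N}\Z_l^\times$ such that $\eta(c)\neq1$. Since $\chi_T(c)=1$ for all $T$, the regularising factors become the nonzero constants $1-\eta(c)^{\pm1}$. So $\mathbf c$ is not needed in this case.
\end{rem}

\begin{thm}\label{universal}
Theorem \ref{A} holds. Moreover, for each ordinary eigenform $F$ there is a bounded measure $\mu_F$ on $\Z_p^\times$ with $\mu_F(\xi_{s,\chi})=\mathsf L(s,F,\chi)$ for all critical pairs. It depends only on the weight and the eigenvalues of $F$.
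\end{thm}

\begin{proof}
\emph{Construction.} For $\Theta\in C(M_0\times\Z_p^\times,\C_p)$, define a function on $\cX\times\cX$ by
\[
\mathcal E(\Theta)=\sum_{T_0}\int\Theta(c,x)\,d\mathfrak m_{T,b}(x).
\]
Then $\mathcal E$ is a bounded measure with values in bounded functions. Take
\[
\Theta(c,x)=\varphi(c)\langle v_1,\rho_\lambda(c)v_2\rangle\xi_{s_0,\chi}(x).
\]
In Proposition \ref{expansion}, $T_p^b$ lies in a fixed compact set, so $K\otimes v_1\otimes v_2$ is bounded. By \eqref{action}, the operator $\cU^a\otimes\cU^a$ only involves points with $T_{1,p}^b,T^b_{2,p}\in p^{2a}S_0^\vee$. As $a\to\infty$, we have at such points, uniformly,
\[
\varrho^{e_0}-\varsigma^{e_0}\to0,\qquad\det(c)^k\fP(T^b_p)-\rho_\lambda(c)\to0,
\]
the second by Proposition \ref{poly}(1). Hence
\[
\lim_a(\cU^{a!}\otimes\cU^{a!})\mathcal E(\Theta)=\lim_a(\cU^{a!}\otimes\cU^{a!})(K\otimes v_1\otimes v_2)=K_\varphi\otimes v_1\otimes v_2 .
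\]
These $\Theta$ span a dense subspace, by (M1), and the operators have norm at most $1$. So $\boldsymbol\mu=\lim_a(\cU^{a!}\otimes\cU^{a!})\mathcal E$ exists on all continuous functions.

\emph{Cuspidality.} Fix $\lambda$ and $\varphi$, with $\varphi$ invariant under a principal congruence subgroup $M_1\subset M_0$. The measure $\mathfrak m_{T,b}$ is unchanged when $b_p$ is multiplied on the right by $M_0\times M_0$. So for every critical pair, $K_\varphi$ lies in the finite-dimensional space $(\cM_\lambda^\ord)^{M_1}\otimes(\cM_\lambda^\ord)^{M_1}$. By (M1), $\xi\mapsto K_\varphi$ extends to a measure $h\mapsto K_\varphi(h)$ with values in this space. If $\lambda_m>k_0$, its values at $s_0\in\{0,1\}$ are cuspidal, because there $k=k_0$. By (M1), all its values are then cuspidal.

\emph{The $L$-values.} Let $F$ be an ordinary eigenform. By Proposition \ref{analytic} and Lemma \ref{atp}(2), for $\chi$ of large conductor, $K_\varphi(\xi)\star F$ is a multiple of $\check\varphi F$. The multiplier is independent of $\varphi$, and it depends on $F$ only through its weight and eigenvalues. By (M2),
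\[
K_\varphi(h)\star F=\mu_F(h)\,\check\varphi F\qquad\text{for all }h,
\]
where $\mu_F$ is a measure that depends only on these data.

Let $\sigma=\Pi_1/\Pi_2$ be an irreducible subquotient of the representation generated by $F$. Choose $F'\in\Pi_1\smallsetminus\Pi_2$, and $\varphi$ with $\check\varphi F'=F'$. Then $F'$ is an eigenform with $\mu_{F'}=\mu_F$. Reduce Proposition \ref{analytic} for $F'$ modulo $\Pi_2$ and use \eqref{GJ}. This shows that $\mu_F(\xi_{s,\chi})$ equals \eqref{Lvalue} at every critical pair.
\end{proof}

\section{Ordinary Families and their $p$-adic $L$-functions}\label{s7}

\subsection{$\Lambda$-adic forms}

Write $D_p$ as a matrix algebra over $\Q_p$ or over the division algebra $\B_p$, with $R_p$ the integral matrices. Let $Q=LU$ be a block upper triangular subgroup with $r$ blocks, and let $\bar U$ be opposite to $U$. Let $U_0$ and $\bar U_0$ be the groups of integral points. Let $z$ be the block scalar matrix $\mathrm{diag}[p^{r-1},\dots,p,1]$, and let $\det_L:L\to(\Q_p^\times)^r$ be given by the reduced norms of the blocks.

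Fix a weight $\lambda^0$ and a principal congruence subgroup $L_1\subset L$ of level at least $p^2$. Both are arbitrary. Put
\[
\mathcal Z={\det}_L(L_1)\cong\Z_p^r,\qquad\Lambda=\mathfrak o[[\mathcal Z]].
\]
Let $j\in\Z^r$, and let $\theta$ be a character of $\mathcal Z$ of finite order. Let $x$ be the character $y\mapsto y^j\theta(y)$ of $\mathcal Z$. Define $\lambda_x$ by adding $j_i$ to the entries of $\lambda^0$ in the $i$-th block. We call $x$ \emph{arithmetic} if $\lambda_x$ is a weight, and \emph{regular} if moreover $\lambda_{x,m}>k_0$. The arithmetic points with $\theta=1$ and $\lambda_{x,m}\ge2k_0$ are Zariski dense.

Let $\lambda=\lambda_x$. For a central $y\in L\cap R_p$ with $yU_0y^{-1}\subset U_0$, put
\[
\cU_y=\sum_{u\in U_0/yU_0y^{-1}}uy ,
\]
acting by \eqref{action} on $U_0$-invariant functions. On $F\otimes v$ with $v\in V^U$, it acts through the operator $\lambda(y)\sum_uuy$ on $F$. Let $\cS_x$ be the unit part of $\cU_z$ in
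\[
\{F\in(\cS_\lambda^\ord)^{U_0}: lF=\theta({\det}_Ll)F\text{ for }l\in L_1\},
\]
and put $\bS_x=\cS_x\otimes V^U$. These are the \emph{$Q$-ordinary forms} at $x$. By (C1) the space is finite-dimensional.

An \emph{eigenform} in $\bS_x$ is an eigenvector of all $\cU_y$ and of the Hecke operators at $l\nmid Np$. The components of such an $f$ in $\cS_x$ are ordinary eigenforms with the same eigenvalues. So $\mu_f$ and $\mathsf L(s,f,\chi)$ are defined.

Replacing $U,L_1,z,\det_L$ by $\bar U^*,L_1^*,z^*,\det_L\circ\,*$ gives the space $\bS'_x$ of forms of \emph{dual type}. Recall that $[b^*F',F]=[F',bF]$. So (C3), for the group $D_p^\times$, gives a perfect pairing
\[
\bS'_x\times\bS_x\to\C_p,\qquad[F'\otimes v',F\otimes v]_Q=\lim_a\,[F',F^{(a)}]\,\langle v',v\rangle .
\]
In this section $F^{(a)}$ is formed with $z$ and $U_0$.

Let $\bN$ be the module of functions $\mathbf f:\cX\to\Lambda$ such that $\mathbf f_x\in\bS_x$ for \emph{every} regular $x$. Define $\bN'$ likewise. Let $\mathbb T\subset\mathrm{End}_\Lambda(\bN)$ be the algebra generated by the $\cU_y$ and the Hecke operators at $l\nmid Np$. A \emph{Hida family} is a nonzero $\mathbb T$-eigenfunction $\mathbf f:\cX\to\I$ in the $\I$-span of $\bN$, where $\I\supset\Lambda$ is a domain finite over $\Lambda$. A point $\I\to\C_p$ is regular if its restriction to $\Lambda$ is.

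\subsection{Two estimates}

The first is Hida's cohomological argument; compare \cite{Ta,TU}.

\begin{lem}\label{rank}
$\dim\bS_x$ is bounded as $x$ runs over the arithmetic points with $\theta=1$.
\end{lem}

\begin{proof}
The number $\dim V^U$ does not depend on $x$. The element $z'=\mm(pz)$ contracts the unipotent radical of the parabolic subgroup $\mm(Q)\nn(S)$ of $G_{\Q_p}$. Choose a finite extension of $\Q_p$ that splits $G$, with uniformiser $\varpi$. Over its ring of integers choose a split reductive model of $G$, with a split maximal torus whose generic fibre contains $z'$. Choose an open subgroup $K_p\subset G(\Q_p)$ inside the integral points of this model, with an Iwahori factorisation, with $K_p\cap L\subset L_1$, and such that $K=K^pK_p$ is neat.

Put $\lambda'=(\lambda_i-m-\epsilon)_i$. The modulus character of the Siegel parabolic is $|\det|^{m+\epsilon}$. So on the Jacquet module, $\cU\,\cU_z$ corresponds to $\mathcal V=\lambda'(pz)[Kz'K]$. By (C1), $\dim\cS_x$ is at most the dimension of the unit part of $\mathcal V$ on $\cS_\lambda^K$.

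Let $W$ be the representation of $G$ of highest weight $\lambda'$. It is self-dual, because $m$ is even. Let $Y_K$ be the locally symmetric space of level $K$, and $q=\dim_\C\mathcal H$. The space $\cS_\lambda^K$ embeds Hecke-equivariantly in $H^q(Y_K,W)$ \cite[II.5]{BW}, \cite{Bor}.

Let $W^\circ$ be a lattice stable under the model. It is the sum of its weight spaces. The operator $\tilde z=\lambda'(pz)z'$ acts on these by nonnegative powers of $p$, and the power $p^0$ has multiplicity $\dim V^U$. So $\mathcal V$ acts on $H^q(Y_K,W^\circ)$. On $H^q(Y_K,W^\circ/\varpi)$ it factors through
\[
H^q\big(Y_{K\cap z'Kz'^{-1}},\ \tilde z(W^\circ/\varpi)\big).
\]
This is the cohomology of a fixed finite complex, with coefficients of rank $\dim V^U$. Its dimension is therefore bounded. Since $H^q(Y_K,W^\circ)/\varpi$ embeds in $H^q(Y_K,W^\circ/\varpi)$, the number of unit eigenvalues of $\mathcal V$ is bounded too.
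\end{proof}

\begin{lem}\label{hasse}
Let $x$ be arithmetic and $f\in\bS_x$. Then $f$ is bounded. There are arithmetic points $x_a\to x$, independent of $f$ and with $\lambda_{x_a,m}\to\infty$, and forms $f_a\in\bS_{x_a}$, such that $f_a\to f$ uniformly on $\cX$.
\end{lem}

\begin{proof}
\emph{Step 1: if $\lambda_m>2k_0$, every element of $\cS_\lambda\otimes V$ is bounded.} We use an idea of Garrett \cite{Ga}. Take a critical pair with $s_0\geq1$ and $k=\lambda_m-1$, so that $s_0>k_0$. At $p$ use the same kind of section as at $l\mid N$, with a large modulus $p^u$. The Eisenstein series converges absolutely at $t_0=k$, so only $T>0$ occur in it. The formula of Proposition \ref{fourier} still holds, with $W_p$ bounded and supported on a lattice.

The resulting kernel is cuspidal. By \eqref{basic}, it acts on each Hecke eigenspace of level $Np^u$ by a nonzero multiple of $L^{Np}(s_0,F,\omega)\ne0$. So its Fourier coefficients in the first variable span the cusp forms of that level. It remains to see that its expansion is bounded. The number $|\det b|^{2\varkappa-k}\delta(T)\det(b_p)^k$ has $p$-adic absolute value $|\det2T_p^b|_p^{k-\varkappa}$, and $T^b_p$ lies in a fixed lattice. In Case II, $\mathfrak l(T)$ is bounded by the proof of Lemma \ref{coefficient}, because $\chi_{T,p}$ takes only finitely many values.

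\emph{Step 2: a form congruent to $1$.} The alternating form $\tr(v^*Jv')$ on $\B^n\oplus\B^n$ embeds $G$ in $\mathrm{Sp}_{8n}$, compatibly with the Siegel parabolics and the half spaces. Put $Y=p^{-e}\mathcal O^n$ with $e$ large. The self-dual lattice $Y\oplus Y^\vee$ is stable under $K^p$, $N_0$ and $M_0$.

Take the Siegel theta series of the root lattice $A_{p-1}^{\oplus4}$, or of $E_8$ if $p=2$. It has level $\Gamma_0(p)$, trivial character, and weight divisible by $p-1$. It is congruent to $1$ modulo $p$, because the lattice has an automorphism of order $p$ that fixes only $0$; compare \cite{BN}. Its adelic pullback $\vartheta$ to $G$ has a scalar weight $h$ divisible by $p-1$, and is fixed by $K^p$, $N_0$ and $M_0$.

Write $b$ as a product in $\GL_{4n}(\Q)\GL_{4n}(\widehat\Z)$. One sees that the expansion of $\vartheta$ at $b$ has constant term $(|\det b|\det b_p)^h\equiv1\bmod p$, and that all its other terms are divisible by $p$.

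\emph{Step 3.} For each $b$, multiplication of forms is convolution of expansions in $T$. By Step 1, $f\vartheta^u$ is bounded for large $u$. By Step 2, $\vartheta$ has a bounded inverse for convolution. So $f$ is bounded, and $f\vartheta^{p^a}\to f$ uniformly. Let $f_a$ be the projection of $f\vartheta^{p^a}$ to the unit parts of $\cU$ and $\cU_z$. This projection has norm at most $1$ and fixes $f$, so $f_a\to f$. Finally $f_a\in\bS_{x_a}$, where $x_a$ is obtained by adding $hp^a$ to each $j_i$.
\end{proof}

\subsection{The kernel in families}

\begin{prop}\label{kernel}
There is a function $\bK:\cX\times\cX\to p^{-e}\Lambda[[\Z_p^\times]]$, for some $e$, with the following properties at every regular point $x$.
\begin{enumerate}
\item $\bK_x(h)\in\bS_x'\otimes\bS_x$ for all $h\in C(\Z_p^\times,\C_p)$.
\item For every eigenform $f\in\bS_x$ and every $X\in\cX$,
\[
[\bK_x(\cdot,X;h),f]_Q=\mu_f(h)f(X).
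\]
\item If $\lambda_{x,m}\ge2k_0$, then $\bK_x(\xi)$ has rank $\dim\bS_x$ for some critical $\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\Omega=\bar U_0L_1U_0$ is open and compact in $M_0$, and its volume is rational. For $h'\in C(\mathcal Z,\C_p)$ define a function on $M_0$, supported on $\Omega$, by
\[
\bar ulu\mapsto\mathrm{vol}(\Omega)^{-1}\,h'({\det}_Ll)\,\tr(l\mid V_{\lambda^0}^U).
\]
Integrating these functions against $\boldsymbol\mu$ gives a measure on $\mathcal Z\times\Z_p^\times$.

Let $v_i$ and $v_i'$ be dual bases of $V^U$ and $V^{\bar U^*}$. For $h'=x$ the function above is $\varphi(c)\sum_i\langle v_i',\rho_\lambda(c)v_i\rangle$, where $\varphi(\bar ulu)=\theta(\det_Ll)/\mathrm{vol}(\Omega)$. So the value of the measure at $(x,h)$ is $K_\varphi(h)\otimes\sum_iv_i'\otimes v_i$. By the symmetry of $\varphi$, it has the invariance required of $\bS'_x\otimes\bS_x$.

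Apply $\lim_a(\cU_{z^*}^{a!}\otimes\cU_z^{a!})$ to this measure. The limit exists at all regular $x$, and these span a dense subspace of $C(\mathcal Z,\C_p)$. So it exists everywhere. This defines $\bK$, and (1) holds.

Let $F\in\cS_x$, and let $a$ be large, independently of $h$. Contracting the first variable with $F$ under $[\ ,\ ]_Q$ gives the projection of $K_\varphi(h)\star F^{(a)}$ to the unit part of $\cU_z$. By (C2), $\check\varphi F^{(a)}=e_{U_0}F^{(a)}=F$. If $F$ is an ordinary eigenform, so is $F^{(a)}$, with the same eigenvalues. Hence (2) follows from Theorem \ref{universal}.

For (3), take $s=\ell_m>k_0$ and $\chi$ of large conductor. By Proposition \ref{analytic} and Lemma \ref{atp}(2), on each eigenspace of the Hecke operators at $l\nmid Np$, the contraction is a nonzero scalar times the action of $y_\chi$. These eigenspaces span $\cS_x$, so the contraction is invertible.
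\end{proof}

Let $d$ be the maximum of $\dim\bS_x$ over the points with $\theta=1$ and $\lambda_{x,m}\ge2k_0$. It is finite by Lemma \ref{rank}. Choose a point where it is attained, and a character $\xi_0$ as in (3) for this point. Enlarge $\mathfrak o$ to contain the values of $\xi_0$. Then there are $X_i',X_j\in\cX$ such that the matrix
\[
\mathbf A=\big(\bK(X'_i,X_j;\xi_0)\big)_{1\le i,j\le d}
\]
has nonzero determinant $\mathfrak d\in\Lambda[1/p]$.

\begin{thm}\label{hida}\
\begin{enumerate}
\item $\bN$ and $\bN'$ are finitely generated torsion-free $\Lambda$-modules of rank $d$. The algebra $\mathbb T$ is finite and torsion-free over $\Lambda$.
\item For regular $x$, the map $\bN\otimes_{\Lambda,x}\C_p\to\bS_x$ is surjective if $\lambda_{x,m}\ge2k_0$, and bijective if $\mathfrak d(x)\ne0$.
\item Let $x$ be arithmetic and let $f\in\bS_x$ be an eigenform. There is a Hida family whose eigenvalues specialise to those of $f$ at a point above $x$.
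\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that $u$ elements of $\bN$ are linearly independent. Then some $u\times u$ minor of their values is nonzero. It is nonzero at some point with $\theta=1$ and $\lambda_{x,m}\ge2k_0$. So $u\le d$. On the other hand, the $d$ functions $\bK(X_i',\cdot\,;\xi_0)$ lie in $\bN[1/p]$ and are independent. So the rank is $d$, and evaluation at $X_1,\dots,X_d$ embeds $\bN$ in $\Lambda^d$. As $\Lambda$ is noetherian, the claims for $\bN$ and $\mathbb T$ follow. The proof for $\bN'$ is the same, since $\dim\bS'_x=\dim\bS_x$.

(2) For $\mathfrak o$-valued $h$, the functions $\bK(X',\cdot\,;h)$ lie in $\bN[1/p]$. If $\lambda_{x,m}\ge2k_0$, their specialisations span $\bS_x$, by Proposition \ref{kernel}(3). Elements with independent specialisations are independent, so $\dim\bS_x\le d$ for these $x$. By Lemma \ref{hasse}, the same bound holds for all arithmetic $x$. The functions $\bK(X'_i,\cdot\,;\xi_0)$ are a basis of $\bN[1/p\mathfrak d]$. If $\mathfrak d(x)\ne0$, they specialise to independent elements, hence to a basis of $\bS_x$.

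(3) Let $\mathbf t$ be a polynomial in the generators of $\mathbb T$, with coefficients in $\Lambda$, that kills $\bN$. Take $x_a$ and $f_a$ from Lemma \ref{hasse}. By (2), $\mathbf t_{x_a}f_a=0$ for large $a$. The generators act continuously, by formulas independent of the weight. So $\mathbf t_xf=0$.

Thus the eigenvalues of $f$ define a homomorphism $\mathbb T\to\C_p$ above $x$. Its kernel contains a minimal prime $\mathfrak p$. Since $\mathbb T$ is torsion-free, $\I=\mathbb T/\mathfrak p$ contains $\Lambda$. Since $\mathbb T$ acts faithfully, the character $\mathbb T\to\I$ has an eigenvector in $\bN\otimes\mathrm{Frac}(\I)$. Clearing denominators gives the family.
\end{proof}

\begin{thm}\label{family}
Let $\mathbf f$ be a Hida family over $\I$. There are $\mathcal L\in\I[[\Z_p^\times]]$ and a nonzero linear map $\mathbf g\mapsto\mathfrak c_{\mathbf g}$ from $\bN'\otimes_\Lambda\I$ to $\I$ such that
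\[
[\mathbf g_x,\mathbf f_x]_Q\cdot\mathcal L_x(\xi_{s,\chi})=\mathfrak c_{\mathbf g}(x)\,\mathsf L(s,\mathbf f_x,\chi)
\]
for all $\mathbf g$, all regular $x$ with $\mathbf f_x\ne0$, and all critical $(s,\chi)$. We have $\mathfrak c_{\mathbf g}\ne0$ if and only if $[\mathbf g_x,\mathbf f_x]_Q\ne0$ on a Zariski dense set of regular points. Moreover $\mathcal L\ne0$.
\end{thm}

\begin{proof}
We invert $p$, and clear it from $\mathcal L$ and $\mathfrak c$ at the end. Let $\mathbf A^{\rm ad}$ be the adjugate matrix, and put
\[
g_j=\sum_i\mathbf A^{\rm ad}_{ji}\,\mathbf g(X_i'),\qquad\mathcal P(\mathbf g)=\sum_jg_j\,\mathbf f(X_j).
\]
Then $\mathfrak d\,\mathbf g=\sum_jg_j\bK(\cdot,X_j;\xi_0)$, because both sides agree at all the $X_i'$. Some $\mathbf f(X_j)$ is nonzero and $\mathbf A$ is generically invertible, so $\mathcal P\ne0$. By Proposition \ref{kernel}(2),
\begin{equation}\label{period}
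\mathfrak d(x)\,[\mathbf g_x,\mathbf f_x]_Q=\mu_{\mathbf f_x}(\xi_0)\,\mathcal P(\mathbf g)(x).
\end{equation}

Choose $X$ with $\mathbf f(X)\ne0$, and define
\[
\mathcal L(h)=\mathfrak d\cdot\mathcal P\big(\bK(\cdot,X;h)\big),\qquad\mathfrak c_{\mathbf g}=\mathfrak d\cdot\mathbf f(X)\,\mathcal P(\mathbf g).
\]
The measure $\mathcal L$ is a linear combination of the $\bK(X_i',X)$, so it lies in $\I[[\Z_p^\times]][1/p]$. Apply \eqref{period} to $\bK(\cdot,X;h)$, first for $\mathfrak o$-valued $h$ and then by linearity. Proposition \ref{kernel}(2) gives
\[
\mathfrak d(x)\,\mu_{\mathbf f_x}(h)\,\mathbf f_x(X)=\mu_{\mathbf f_x}(\xi_0)\,\mathcal P\big(\bK(\cdot,X;h)\big)(x).
\]
Multiply this by $\mathcal P(\mathbf g)(x)$ and use \eqref{period} again. We get
\[
\mathfrak c_{\mathbf g}(x)\,\mu_{\mathbf f_x}(h)=[\mathbf g_x,\mathbf f_x]_Q\,\mathcal L_x(h).
\]
By Theorem \ref{universal}, this is the interpolation formula.

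If $[\mathbf g_x,\mathbf f_x]_Q\ne0$ on a dense set, then $\mathcal P(\mathbf g)\ne0$ by \eqref{period}, so $\mathfrak c_{\mathbf g}\neq0$. Conversely, let $\mathfrak c_{\mathbf g}\ne0$. The regular points with $\mathfrak c_{\mathbf g}(x)\ne0$ and $\lambda_{x,m}\ge2k_0$ are dense. At such a point, $\mathsf L(\ell_m,\mathbf f_x,\chi)\ne0$ for critical $\chi$ of large conductor. Hence both $[\mathbf g_x,\mathbf f_x]_Q$ and $\mathcal L_x$ are nonzero.
\end{proof}

\appendix
\section{A Computation with Pluriharmonic Polynomials}\label{app}

We prove Proposition \ref{poly}. In Case II the polynomial $\fP$ is Ibukiyama's \cite{Ib}. Closely related constants are computed in \cite{L2} and, as weighted Bergman norms, in \cite{Na}.

On $M_m(\C)$ we may write $x^*=\Omega_m\,{}^t\!x\,\Omega_m^{-1}$, with $\Omega_m$ real orthogonal and ${}^t\Omega_m=\epsilon\Omega_m$. Choose $\Omega_{2k}$ of size $2k$ with the same properties. Its isometry group $G'$ is $\mathrm{Sp}_{2k}$ in Case I and $\mathrm O_{2k}$ in Case II. For $u,w\in M_{m,2k}(\C)$ put $u^*=\Omega_{2k}\,{}^t\!u\,\Omega_m^{-1}$ and
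\[
T(u,w)=\frac12\mat{uu^*}{uw^*}{wu^*}{ww^*}\in S_H(\C).
\]
Since $k\ge m$, this map is surjective. By the first fundamental theorem of invariant theory, $\fP\mapsto\fP\circ T$ identifies the polynomials on $S_H(\C)$ with the $G'$-invariant polynomials in $(u,w)$.

Let $\langle\!\langle\ ,\ \rangle\!\rangle$ be the Fock inner product, and put $e_\zeta=\exp\tr(T(u,w)\zeta)$. The Gaussian integral gives $\langle\!\langle e_\zeta,e_{\bar y}\rangle\!\rangle=\det(1-y\zeta)^{-k}$ for small $y,\zeta$. Hence
\begin{equation}\label{fock}
\fP^{(k)}(y)=\langle\!\langle\fP\circ T,e_{\bar y}\rangle\!\rangle .
\end{equation}
The Taylor coefficients of $e_{\bar y}$ span the invariants, so $\fP\mapsto\fP^{(k)}$ is injective.

Let $\mathfrak a$ be the ideal generated by the entries of $uu^*$ and $ww^*$. Define $\fP\circ T$ as the orthogonal projection of $\rho_\nu(uw^*)$ onto $\mathfrak a^\perp$, entry by entry. The projection commutes with $\mathrm U(m)\times\mathrm U(m)$ and with the compact form of $G'$. So $\fP$ is well defined and satisfies (2). The difference $\fP\circ T-\rho_\nu(uw^*)$ is invariant and lies in $\mathfrak a$. Averaging over the compact form of $G'$ shows that it lies in the ideal of invariants generated by the entries of $T_1$ and $T_2$. This gives (1).

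Let $H_\nu$ be the product of the hook lengths of $\nu$. We use the Cauchy identity and the hook content formula:
\begin{equation}\label{cauchy}
e^{\tr x}=\sum_{\nu}H_{\nu}^{-1}\tr\rho_{\nu}(x),\qquad H_\nu\dim V=\prod_i\frac{(\nu_i+m-i)!}{(m-i)!}.
\end{equation}
Note that $\nu_i+m-i=\ell_i-s_+$.

By (1), $\fP(\partial_\zeta)e^{\tr T_0\zeta_0^*}|_{\zeta=0}=\rho_\nu(T_0)$. Expand the exponential by \eqref{cauchy} and compare coefficients. We get $\fP_{ij}(\partial)\rho_\nu(\zeta_0^*)_{ji}=H_\nu$ for all $i,j$. So the trace in (4) is $H_\nu(\dim V)^2$, which proves (4).

For (3), recall the following from \cite{KV}, \cite[\S5.6]{GW}. The $\nu$-isotypic part of the polynomials in $u$ is $V\otimes W_\nu$, where $W_\nu$ is an irreducible representation of $\GL_{2k}$. Its pluriharmonic subspace, which is the orthogonal complement of the ideal generated by $uu^*$, is $V\otimes W_\nu^0$. Here $W^0_\nu$ is the irreducible representation of $G'$ of highest weight $\nu$.

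The function $e^{\tr u\,{}^t\bar u'}$ is the reproducing kernel of the Fock space. So \eqref{cauchy} gives
\[
\rho_\nu(uw^*)_{ij}=H_\nu\sum_aP_{ia}(u)P'_{ja}(w).
\]
Here $P_{ia}$ and $P'_{ja}$ are orthonormal bases of $V\otimes W_\nu$, and $a$ runs over an orthonormal basis of $W_\nu$ that extends one of $W_\nu^0$. The projection onto $\mathfrak a^\perp$ keeps the terms with $a$ in $W^0_\nu$. Therefore
\[
\langle\!\langle\fP_{ij}\circ T,\rho_\nu(uw^*)_{i'j'}\rangle\!\rangle=H_\nu^2\dim W_\nu^0\cdot\delta_{ii'}\delta_{jj'}.
\]
Since $\fP\circ T$ is orthogonal to $\mathfrak a$, we may replace $e_{\bar y}$ in \eqref{fock} by $\exp\tr(uw^*\bar y_0^*)$. Expanding this by \eqref{cauchy}, we obtain $\fP^{(k)}(y)=c_\nu\rho_\nu(y_0)$ with $c_\nu=H_\nu\dim W_\nu^0$.

The $\rho$-shifted highest weight of $W^0_\nu$ is $(\ell_1,\dots,\ell_m,s_+-1,\dots,1)$ in Case I, and $(\ell_1,\dots,\ell_m,s_+-1,\dots,0)$ in Case II. In both cases Weyl's dimension formula gives
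\[
\dim W_\nu^0=C_k\,\Delta(\lambda)\dim V\prod_i\frac{\Gamma(\ell_i+s_+)}{\Gamma(\ell_i-s_++1)},
\]
with $C_k$ independent of $\nu$. By \eqref{cauchy}, $c_\nu$ is $\Delta(\lambda)\prod_i\Gamma(\ell_i+s_+)$ times a factor independent of $\nu$. Since $c_0=1$, this factor is $B(k)^{-1}$. This proves (3).\qed

\end{document}
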